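\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\ex}{ex}
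\DeclareMathOperator{\adj}{adj}
\newcommand{\Fr}{\mathrm{Fr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Equivariant Selmer modules and $L$-values]{Equivariant Selmer modules of elliptic curves\\ and derivatives of $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Selmer groups, Galois module structure, Kolyvagin systems, main conjecture}
\subjclass[2020]{11R23, 11G40}

\begin{document}

\begin{abstract}
Let $E/\Q$ be an elliptic curve without complex multiplication and $p$ an odd prime of any reduction type.
Under an irreducibility hypothesis on $E[p]$, we use twisted $L$-values to construct presentations, over the group ring, of the dual Selmer groups of $E$ over abelian number fields and over their cyclotomic towers.
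The degree of the field may be divisible by $p$, and no main conjecture is assumed.
The only ambiguity is the canonical involution of the group ring.
The method also gives one divisibility of Kataoka's equivariant main conjecture under only one of his six conditions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A main conjecture in Iwasawa theory expresses one invariant of a Selmer module through $L$-values.
In the equivariant theory this invariant is the initial Fitting ideal.
For elliptic curves over $\Q$, Kataoka \cite[Theorem 1.5]{Kata} bounded it from one side by an equivariant $p$-adic $L$-function.
The aim of this paper is to obtain the module itself from $L$-values, at the top of the cyclotomic tower and at every finite layer.

Let $E/\Q$ be an elliptic curve, $p$ an odd prime, and $T=T_pE$.
Let $K/\Q$ be a finite abelian extension unramified at $p$, and put $K_m=K(\mu_{p^{m+1}})$ for $m\le\infty$.
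Every abelian number field lies in $K_\infty$ for some such $K$.
Put $\RR=\Z_p[[\Gal(K_\infty/\Q)]]$.
Let $Q$ be its total ring of fractions, a finite product of fields, and let $\iota$ be the involution inverting group elements.
The letter $F$ denotes either $K_\infty$ or a number field inside it.
We study
\[
X(F)=\Sel(E/F)^\vee\quad\text{as a module over}\quad R_F=\Z_p[[\Gal(F/\Q)]],
\]
where $\Sel$ is the classical $p$-primary Selmer group.

There are three difficulties.
The ring $R_F$ is usually not regular, so its modules have no structure theorem.
At supersingular primes $X(K_\infty)$ is not torsion.
Finally, $X(F)$ is in general not the module of coinvariants of $X(K_\infty)$.
We treat all of these cases under the following standing hypothesis.

\begin{ass}\label{ass}
$E$ has no complex multiplication, and $E[p]$ is absolutely irreducible as a representation of $\Gal(\overline{\Q}/K_\infty)$.
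\end{ass}

For a given non-CM curve and $p$ large, this holds for all $K$ by \cite{Ser}.

\subsection*{Analytic Side}

Fix a finite set $\Sigma$ of primes containing $p$, the bad primes of $E$, and the primes ramified in $K$.
By Lemma \ref{lem:group}, we can choose $\tau\in\Gal(\overline{\Q}/K_\infty(p^{1/p^\infty}))$ and a basis $b_1,b_2$ of $T$ with
\[
\tau b_1=b_1,\qquad \tau b_2=b_2+\nu b_1,\qquad 0\ne\nu\in\Z_p.
\]
Put $\mathcal K_N=K_N(E[p^N],p^{1/p^N})$ for $1\le N\le\infty$.
For finite $N$, let $\PP_N$ be the set of primes $\ell\notin\Sigma$ whose Frobenius in $\mathcal K_N/\Q$ is conjugate to $\tau$.
For $\ell\in\PP_N$, let $\Q(\ell)$ be the subfield of $\Q(\mu_\ell)$ of degree $p^N$, and fix a generator $\sigma_\ell$ of its Galois group.
Note that $p$ splits completely in $\Q(\ell)$.

Let $n$ be a product of distinct primes of $\PP_N$, and put $G(n)=\prod_{\ell\mid n}\Gal(\Q(\ell)/\Q)$.
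For a finite order character $\psi$ of $\Gal(K_\infty/\Q)$, define $\Theta_n(\psi)\in\overline{\Q}_p[G(n)]$ by
\[
\chi(\Theta_n(\psi))=\frac{L_{\Sigma,n}(E,(\psi\chi)^{-1},1)}{\Omega^{\mathrm{sign}(\psi)}}\qquad\text{for all characters $\chi$ of $G(n)$}.
\]
Here the Euler factors at $\Sigma$ and at $n$ are omitted, and $\Omega^\pm$ are the N\'eron periods.
Let $\theta_n(\psi)$ be the image of $\Theta_n(\psi)$ under the linear map
\begin{equation}\label{eq:der}
\prod_{\ell\mid n}\sigma_\ell^{-k_\ell}\longmapsto\prod_{\ell\mid n}k_\ell\qquad(0\le k_\ell<p^N).
\end{equation}
These numbers are variants of those introduced by Kurihara \cite{Kur14,Kur14b}.

To let $N$ tend to infinity, fix a non-principal ultrafilter $\UU$ on the positive integers, and let $\PP$ be the ultraproduct of the sets $\PP_N$.
Following Sweeting \cite{Swe}, we call its elements \emph{ultraprimes}.
A finite set $J\subset\PP$ gives square-free products $n_N$ for $\UU$-almost all $N$, and we put
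\[
\theta_J(\psi)=\lim_{\UU}\theta_{n_N}(\psi).
\]

Functions of $\psi$ form an $\RR$-module by $(af)(\psi)=\psi(a)f(\psi)$.
An element $y=(y_m)$ of $\VV=\varprojlim_mH^1(K_m\otimes\Q_p,T)$ defines such a function,
\[
\ex(y)(\psi)=\sum_{\sigma\in\Gal(K_m/\Q)}\psi(\sigma)^{-1}\sigma(\exp^*_{\omega_E}y_m)\in\overline{\Q}_p\qquad(m\gg0).
\]
Let $\DD$ be the $\Q_p$-span of $\ex(\VV)$; its definition is purely local.
It is torsion-free over $\RR$, and $\DD_Q=\DD\otimes_\RR Q$ is free of rank $h$ over $Q$ (Lemma \ref{lem:local}).
Here $h=2$ if $E$ is potentially supersingular at $p$, and $h=1$ otherwise.

\begin{thm}\label{thm:an}
The limits above exist, and $\theta_J\in\DD$.
If $h=1$, then $\theta_\emptyset$ is a basis of $\DD_Q$.
If $h=2$, then $\theta_\emptyset,\theta_{\{\fa\}}$ is a basis of $\DD_Q$ for some $\fa\in\PP$.
\end{thm}

When $h=2$, we fix such an $\fa$ and use $p$ as one more index.
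Define elements of $Q$ by
\begin{equation}\label{eq:d}
\nu^{-|J|}\theta_J=
\begin{cases}
d_J\,\theta_\emptyset&(h=1),\\
d_J\,\theta_\emptyset+d_{J\cup\{p\}}\,\theta_{\{\fa\}}&(h=2).
\end{cases}
\end{equation}

\subsection*{Algebraic Side}

We look for a matrix whose principal minors are the $d_J$.
For distinct indices put $e_{ij}=d_{\{i\}}d_{\{j\}}-d_{\{i,j\}}$.
Call $\fo\in\PP$ \emph{neutral} if $e_{\fo i}\in\RR$ for all $i\in\PP\setminus\{\fo\}$.
A \emph{base point} is a neutral $\fo$, subject to $e_{\fo p}\in Q^\times$ when $h=2$.
Given a base point, put
\[
\II_0=\{\fo\}\cup\{i\in\PP\setminus\{\fo\}\mid e_{\fo i}\in\RR^\times\},\qquad
\II=\begin{cases}\II_0&(h=1),\\ \II_0\cup\{p\}&(h=2).\end{cases}
\]
A matrix $B\in Q^{\II\times\II}$ is \emph{normalized} if $B_{\fo i}=1$ for all $i\ne\fo$, and $B_{ij}\in\RR$ whenever $i,j$ are distinct and neutral.

Next we attach an $R_F$-module to such a matrix.
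If $F=K_\infty$, put $\widetilde R_F=\RR$ and $\NN_F=0$.
Suppose that $F$ is a number field.
Let $O_F\subset Q$ be obtained from $\RR$ by inverting the non-zero-divisors that become units in $R_F[1/p]$.
It is a product of principal ideal domains.
Let $\widetilde R_F$ be the preimage of $R_F$ under $O_F\to R_F[1/p]$.
If $h=1$, put $\NN_F=0$.
If $h=2$, put $\NN_F=Qy$, where $y$ is any member of a basis of $\DD\otimes O_F$ that vanishes at all characters of $\Gal(F/\Q)$.
Such a $y$ exists, since each character imposes one linear condition.

Let $M_F(B)$ be the quotient of the free $R_F$-module on $\II_0$ by the images of the vectors $(a_i)_{i\in\II_0}$, where $a\in Q^{\II}$ has finite support and satisfies the following conditions.
\begin{itemize}
\item[(i)] $a_i$ and $(Ba)_i$ lie in $\widetilde R_F$ for all $i\in\II_0$.
\item[(ii)] If $h=2$, then $a_p\theta_\emptyset+(Ba)_p\theta_{\{\fa\}}\in\NN_F$.
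\end{itemize}

Our main result is as follows.
We write $X^\iota$ for $X$ with its action composed with $\iota$.

\begin{thm}\label{thm:main}
Base points exist.
For each base point there are normalized matrices $B$ and $B'$ with the following properties.

(1) We have $\det B_J=\det B'_J=d_J$ for every finite $J\subset\II$.

(2) The normalized matrices whose principal minors of order at most $4$ are the $d_J$ are exactly the matrices $\mathbf eB+(1-\mathbf e)B'$, where $\mathbf e$ is an idempotent of $\RR$.

(3) For $F=K_\infty$ and for every number field $F\subset K_\infty$, there are $R_F$-isomorphisms
\[
M_F(B)\simeq X(F),\qquad M_F(B')\simeq X(F)^\iota.
\]
\end{thm}

Parts (1) and (2) are proved in Section \ref{sec:matrix}, and part (3) in Section \ref{sec:sel}.
Thus, over each local factor of $\RR$, a system of equations made from $L$-values has exactly two solutions.
One presents all the modules $X(F)$ at once, and the other presents their twists by $\iota$.
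No condition is placed on ranks, Tamagawa numbers or $\mu$-invariants.
If $F$ is a number field over which the $p$-part of the Tate-Shafarevich group is finite, then the torsion submodule of $X(F)$ is dual to that group, and the quotient is $\Hom(E(F),\Z_p)$.
So these Galois modules are recovered in the same sense.

\begin{rem}
The idea of reading the structure of Selmer groups from such derivatives is due to Kurihara \cite{Kur14,Kur14b}.
He determined higher Fitting ideals of Iwasawa modules in the non-self-dual case, and the group $\Sel(E/\Q)$, under hypotheses including the main conjecture.
He also related the derivatives to a relation matrix, which is an organizing matrix in the sense of Mazur-Rubin \cite{MR05}.
The result on $\Sel(E/\Q)$ was refined by Kim \cite{Kim} and by Kurihara-Sakamoto \cite{KS}; the coefficient ring there is a discrete valuation ring.
Over Gorenstein rings, Burns-Sakamoto-Sano \cite{BSS} compute higher Fitting ideals from Stark systems.
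Angurel \cite{Ang} uses ultraprimes to compute the higher Fitting ideals of the fine Selmer module over $\Z_p[[X]]$, assuming the main conjecture.
Over number fields, Bullach-Honnor \cite{BH} place the Mazur-Tate element in the initial Fitting ideal of $X(F)$ in many cases.
Theorem \ref{thm:main} gives isomorphism classes, which Fitting ideals do not determine over these rings.

Part (2) is modeled on the theorem of Loewy \cite{Loe} that a sufficiently general matrix is determined by its principal minors, up to diagonal conjugation and transposition.
For skew-symmetric matrices, minors of order at most $4$ were used by Boussa\"iri-Chergui \cite{BC}.
\end{rem}

\begin{rem}
Principal minors do not distinguish a matrix from its transpose, and we do not know how to single out $B$ from the pair $B,B'$ by $L$-values.
We give no effective bound for the auxiliary primes, and we do not treat curves that fail Assumption \ref{ass}.
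\end{rem}

\subsection*{Equivariant Main Conjecture}

Now take the setting of \cite[Theorem 1.5]{Kata}.
Thus $E$ has good reduction at $p$, and either $a_p=0$ and $\bullet\in\{+,-\}$, or $p\nmid a_p$ and $\bullet=\emptyset$.
In the latter case the standing non-anomalous hypothesis of that paper is in force: $E$ has no $p$-torsion over the completions of $\Q(\mu_{mp^\infty})$ above $p$, where $m$ is the conductor of $K$.
Let $S\not\ni p$ be a finite set of primes containing those ramified in $K$.
Let $\Sel_S^\bullet$ and $\LL_S^\bullet$ be the $S$-imprimitive Selmer group and $p$-adic $L$-function of \cite[\S2]{Kata}.
Fix a topological generator $\gamma$ of $\Gal(K_\infty/K_0)$.
Put $W^\emptyset=W^+=\RR$, and let $W^-$ be generated by $\gamma-1$ and the norm element of $\Gal(K_0/K)$.

\begin{thm}\label{thm:div}
In this setting, suppose that $\Gal(\overline\Q/\Q)\to\Aut(T)$ is surjective.
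Then
\[
W^\bullet\Fitt_\RR(\Sel_S^\bullet(E/K_\infty)^\vee)\supset(\LL_S^\bullet(E/K_\infty)).
\]
\end{thm}

This is \cite[Theorem 1.5]{Kata} with its conditions (a), (b), (d), (e) and (f) removed.
We deduce it in Section \ref{sec:div}.

\begin{rem}
Condition (e), on the $\mu$-invariant, was already removed in \cite{Kata2}.
For $p\ge5$, Bullach-Burns \cite{BB} prove a corresponding inclusion of determinant lattices without the local conditions, even at anomalous primes.
So the essentially new case of Theorem \ref{thm:div} is $p=3$.
In the non-equivariant setting, see Xu \cite{Xu} for the removal of the big image hypothesis.
We do not prove the reverse inclusion.
\end{rem}

\subsection*{Outline of this Paper}
\begin{itemize}
\item Section \ref{sec:coh} sets up cohomology with ramification at ultraprimes.
\item Section \ref{sec:kato} expresses the derivatives of the Beilinson-Kato elements as determinants.
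\item Section \ref{sec:matrix} recovers the underlying matrix from its minors.
\item Section \ref{sec:sel} recovers the Selmer modules from the matrix.
\item Section \ref{sec:div} proves Theorem \ref{thm:div}.
\end{itemize}

\subsection*{Notations}

We fix embeddings of $\overline\Q$ into $\mathbb C$ and $\overline\Q_p$, and write $G_k$ for the absolute Galois group of $k$.
Pontryagin duals carry the contragredient action.
Put $\T_F=T\otimes R_F$, where $g\in G_\Q$ acts on $R_F$ through $g^{-1}$, and put $\T=\T_{K_\infty}$.
Shapiro's lemma gives $\VV=H^1(\Q_p,\T)$.
Put $\fb_M=(p^M,\gamma^{p^M}-1)\subset\RR$ and $T_M=\T/\fb_M\T$.
On any of these modules, $\lambda$ denotes the coefficient of $b_2$; thus $\lambda\circ\tau=\lambda$.
We write $\Q_{\Sigma,n}$ for the maximal extension of $\Q$ unramified outside $\Sigma$, $n$ and $\infty$, and $\Q_\Sigma=\Q_{\Sigma,1}$.
Localization at $p$ is usually omitted from the notation.

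\section{Cohomology with Auxiliary Primes}\label{sec:coh}

The cohomology groups of this section are the patched groups of \cite{Swe}; see also \cite{Ang}.
We describe them by explicit cocycles and prove the properties we need.

\subsection{Normalized Cocycles}

\begin{lem}\label{lem:group}
(1) An element $\tau$ as in Section \ref{sec:intro} exists.
Under the hypotheses of Theorem \ref{thm:div}, Assumption \ref{ass} holds and we may take $\nu=1$.

(2) Some $w\in G_{K_\infty}$ acts as $-1$ on $T$ and trivially on every pro-$p$ Galois extension of $K_\infty$.

(3) The map $\Z[G_\Q]\to\End_\RR(T_M)$ is surjective for every $M$.
\end{lem}

\begin{proof}
(1) The field $k=K_\infty(p^{1/p^\infty})$ is metabelian over $\Q$.
By \cite{Ser}, the image of $G_k$ is therefore open in $\SL_2(\Z_p)$, which gives $\tau$.
If the representation is surjective, then $G_{K_\infty}$ has image $\SL_2(\Z_p)$.
The abelianization of this group is trivial for $p\ge5$.
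For $p=3$ it has order $3$ and cuts out $K_\infty(\Delta_E^{1/3})$, where $\Delta_E$ is the minimal discriminant.
So $G_k$ also has image $\SL_2(\Z_p)$, unless $p=3$ and one of $3^{\pm1}\Delta_E$ is a cube in $K_\infty$.
A rational number which is a cube in an abelian field is a cube in $\Q$.
Hence the exception is excluded by $3\nmid\Delta_E$.

(2) An absolutely irreducible subgroup of $\SL_2(\mathbb F_p)$ has even order.
So the image of a Sylow pro-$2$ subgroup of $G_{K_\infty}$ contains an element of order $2$ of $\SL_2(\Z_p)$, which must be $-1$.
Take $w$ in this Sylow subgroup.

(3) By Burnside's theorem and Nakayama's lemma, $G_{K_\infty}$ spans $\End(T/p^M)\otimes1$.
The image then also contains $1\otimes g^{-1}$ for all $g\in G_\Q$.
\end{proof}

The element $w$ acts as $-1$ on every global coefficient module below.
Hence each class in $H^1(\Q,-)$ has a unique cocycle $c$ with $c(w)=0$, and we identify the class with this cocycle.
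It satisfies
\begin{equation}\label{eq:comm}
c(gwg^{-1}w^{-1})=2c(g)\qquad(g\in G_\Q).
\end{equation}
The commutator lies in $G_{\mathcal K_\infty}$, because $w$ is central in $\Gal(\mathcal K_\infty/\Q)$.

For a finite set $I\subset\PP$ with associated products $n_N$, put
\[
H_I(F)=\varprojlim_M\ \prod_\UU H^1(\Q_{\Sigma,n_N}/\Q,\T_F/\fb_M\T_F),\qquad H_I=H_I(K_\infty),\qquad H=\bigcup_IH_I,
\]
where $\prod_\UU$ is the ultraproduct over $N$.
For fixed $M$ the groups have bounded order, so the ultraproduct is finite.
We have $H_\emptyset(F)=H^1(\Q_\Sigma/\Q,\T_F)$.

Let $\mathcal G=\prod_NG_\Q$ act on $\T_F$ through $\lim_\UU$, and put $\mathcal H=\prod_NG_{\mathcal K_\infty}$.
An element $c=(c_{N,M})$ of $H_I(F)$ defines a cocycle $\mathcal G\to\T_F$ by
\[
c((g_N)_N)\bmod\fb_M=\lim_\UU c_{N,M}(g_N),
\]
and it is determined by this function.
In particular $H_I(F)$ is torsion-free.
Let $Q_F$ be the total ring of fractions of $R_F$.

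\begin{lem}\label{lem:sat}
An element of $H_I(F)\otimes Q_F$ with values in $\T_F$ belongs to $H_I(F)$.
\end{lem}

\begin{proof}
Write it as $c/a$, with $c\in H_I(F)$ and $a$ a non-zero-divisor.
Given $M$, the Artin-Rees lemma provides $M'$ such that $ax\mapsto x$ is a well-defined Galois map $a(\T_F/\fb_{M'})\to\T_F/\fb_M$.
For almost all $N$ the cocycle $c_{N,M'}$ takes values in the source of this map.
Otherwise we could choose $g\in\mathcal G$ with $c(g)\notin a\T_F$.
Composing with the map gives cocycles that represent $c/a$ modulo $\fb_M$.
\end{proof}

\subsection{Choice of Primes}

For $\ell\in\PP_N$, fix a decomposition group at $\ell$ and a Frobenius element $\Fr_\ell$ in it that agrees with $\tau$ on $\mathcal K_N$ and is trivial on $\Q(\ell)$.
Fix also a lift $t_\ell$ of $\sigma_\ell$ to the inertia group; it generates the maximal pro-$p$ quotient of that group.
Each $i\in\PP$ thus gives $\Fr_i\in\mathcal G$ and $t_i\in\mathcal H$.
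For $c\in H_I(F)$, the tame relation shows that $c(t_i)\in\T_F^{\tau}=R_Fb_1$.
Define
\[
c(t_i)=v_i(c)\,b_1,\qquad \phi_i(c)=\lambda(c(\Fr_i)).
\]
Let $\Phi$ be the $\RR$-module of functionals on $H$ generated by the coordinates of the maps $c\mapsto c(g)$ for $g\in\mathcal G$.
It contains all $v_i$ and $\phi_i$.

\begin{lem}\label{lem:cheb}
(1) Let $I\subset\PP$ be finite and $f\in\Phi$.
There are $\fq\in\PP\setminus I$ and $\epsilon\in\RR^\times$ with $\phi_\fq=\epsilon f$ on $H_I$.

(2) For $0\ne s\in H^1(\Q_\Sigma/\Q,T_M)$, there is $\fq\in\PP$ with $\phi_\fq(s)\ne0$.
Given $c\in H$ and $\fo\in\PP$ with $v_\fo(c)=1$, we can also require $\fq\ne\fo$ and $\phi_\fq(c)\in\RR^\times$.
\end{lem}

\begin{proof}
Our cocycles restrict to Galois-equivariant homomorphisms on $G_{\mathcal K_\infty}$.
Let $\eta\in\mathcal H$ and $r\in\End_\RR(\T)$.
By Lemma \ref{lem:group}(3), write $r\equiv\sum k_gg\bmod\fb_N$ with $k_g\in\Z$, and put $\eta'_N=\prod(g\eta_Ng^{-1})^{k_g}$.
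Then
\begin{equation}\label{eq:op}
c(\eta')=r\,c(\eta)
\end{equation}
for every $c\in H$, and also for $c=s$.
By \eqref{eq:comm} and \eqref{eq:op}, each element of $\Phi$ has the form $c\mapsto\lambda(c(\eta))$.
Since $\lambda(c(\tau\eta))=\lambda(c(\tau))+\lambda(c(\eta))$, it also has the form $c\mapsto\lambda(c(\tau\eta))$.

Now fix $I$ and $\eta$.
Let $L_N\supset\mathcal K_N$ be a finite Galois extension of $\Q$ through which all cocycles $\Gal(\Q_{\Sigma,n_N}/\Q)\to T_M$ with $M\le N$ factor.
Chebotarev's theorem gives $q_N\in\PP_N$, prime to $n_N$ and unramified in $L_N$, with $\Fr_{q_N}=g_N\tau\eta_Ng_N^{-1}$ on $L_N$ for some $g_N$.
The element $g=(g_N)$ commutes with $\tau$ on $\T$, so it preserves $\T^\tau=\ker\lambda$.
Hence $\lambda\circ g=\epsilon\lambda$ for a unit $\epsilon$.
For $\fq=(q_N)$ and $c\in H_I$, or $c=s$, we get
\[
\phi_\fq(c)=\lambda\bigl(g\,c(\tau\eta)+(1-\tau)c(g)\bigr)=\epsilon\,\lambda(c(\tau\eta)).
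\]
This proves (1).

For (2), formulas \eqref{eq:comm} and \eqref{eq:op} give $\eta$ with $\lambda(s(\eta))\ne0$.
Replacing $\eta$ by $1$ if necessary, we have $\lambda(s(\tau\eta))\neq0$.
Applying \eqref{eq:op} to $t_\fo$ produces elements of $\mathcal H$ on which $s$ vanishes and $\lambda\circ c$ takes any prescribed value.
Multiplying $\eta$ by one of them, we can also arrange $\lambda(c(\tau\eta))=1$.
Now choose $\fq$ as above.
\end{proof}

\subsection{Duality}

The Weil pairing and the map $(r,r')\mapsto r\,r'^\iota$ define a pairing $\T\times\T\to\RR(1)$.
It induces Hermitian pairings $\langle\ ,\ \rangle_l$ on the groups $H^1(\Q_l,\T)$, and likewise for $T_M$ and $\T_F/\fb_M$.

Let $\ell\in\PP_N$ and $M\le N$, and consider local cocycles $x$ with values in $T_M$ such that $x(t_\ell)$ is a multiple of $b_1$.
Each is the sum of an unramified cocycle and a homomorphism into $(\RR/\fb_M)b_1$ vanishing at $\Fr_\ell$.
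Two cocycles of the same kind are orthogonal.
The pairing between the two kinds is computed with the trivial modules $T_M/\RR b_1$ and $(\RR/\fb_M)b_1$, so it is given by the tame symbol.
Therefore
\begin{equation}\label{eq:tame}
\langle x,y\rangle_\ell=u_\ell\bigl(v_\ell(x)\phi_\ell(y)^\iota+\phi_\ell(x)v_\ell(y)^\iota\bigr)
\end{equation}
for a constant $u_\ell\in(\Z/p^N)^\times$.
For $i\in\PP$, let $u_i\in\Z_p^\times$ be the limit of these constants.
For $l\in\Sigma\setminus\{p\}$ the module $H^1(\Q_l,\T)$ is torsion, so its pairing vanishes.
Global reciprocity thus gives
\begin{equation}\label{eq:rec}
\langle x,y\rangle_p+\sum_{i\in I}u_i\bigl(v_i(x)\phi_i(y)^\iota+\phi_i(x)v_i(y)^\iota\bigr)=0\qquad(x,y\in H_I).
\end{equation}

For a submodule $\CC\subset H^1(\Q_p,\T_F)$, let $H_I^\CC(F)$ be its preimage in $H_I(F)$.
Let $X^\CC(F)$ be the dual of the group of classes in $H^1(F,E[p^\infty])$ that are orthogonal to $\CC$ at $p$ and locally trivial elsewhere.

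\begin{prop}\label{prop:PT}
There are elements $x_i\in X^\CC(F)$ for $i\in\PP$ such that, for each finite $I$, the sequence
\[
0\to H^\CC_\emptyset(F)\to H_I^\CC(F)\xrightarrow{(v_i)}R_F^I\xrightarrow{(x_i)}X^\CC(F)
\]
is exact.
Let $\PP'\subset\PP$ be such that the $\phi_\fq$ with $\fq\in\PP'$ have trivial common kernel on every $H^1(\Q_\Sigma/\Q,T_M)$.
Then the $x_\fq$ with $\fq\in\PP'$ generate $X^\CC(F)$.
This applies to $\PP'=\PP$.
\end{prop}

\begin{proof}
On $\T_F/\fb_M$, impose the image of $\CC$ at $p$, no condition at the other primes of $\Sigma$, and the unramified condition elsewhere.
Compare this Selmer structure with the one relaxed at the primes dividing $n_N$, by Poitou-Tate duality \cite[Theorem 2.3.4]{MR04}.
Evaluation at $t_\ell$ identifies the singular quotient at $\ell\mid n_N$ with $(\T_F/\fb_M)^\tau$.
All terms have order bounded independently of $N$, so the ultraproduct and then the inverse limit over $M$ preserve exactness.
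The singular quotients have limit $R_Fb_1$, and the dual Selmer groups have direct limit $X^\CC(F)^\vee$.
This gives the sequence.

Suppose a class in $X^\CC(F)^\vee$ is killed by $R_Fx_\fq$ for all $\fq\in\PP'$.
For large $M$, identify $\T_F/\fb_M$ with its Cartier dual and represent the class by $s\in H^1(\Q_\Sigma/\Q,\T_F/\fb_M)$.
By \eqref{eq:tame}, $\phi_\fq(s)=0$ for all $\fq\in\PP'$.
The norm map embeds $R_F/\fb_M$ in $\RR/\fb_M$, and this is injective on normalized cocycles.
Hence $s=0$.
The last assertion is Lemma \ref{lem:cheb}(2).
\end{proof}

\section{Derivatives of the Beilinson-Kato Elements}\label{sec:kato}

\subsection{Local and Global Input}

The kernel $\VV_f$ of $\ex$ is the inverse limit of the Kummer images of the local points.
By Tate duality it is isotropic, and $X^{\VV_f}(K_\infty)=X(K_\infty)$.
Moreover $\VV_Q=\VV\otimes Q$ is free of rank $2$, and $\langle\ ,\ \rangle_p$ is perfect on it.

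\begin{lem}\label{lem:local}
The module $\DD$ is torsion-free, and $\DD_Q$ is free of rank $h$.
If $h=2$, then $\VV_f=0$.
\end{lem}

\begin{proof}
Let $C\subset E[p^\infty]$ be the divisible subgroup of corank $h$ given by the formal group over a field of semistable reduction.
Put $T^-=\Hom(C,\mu_{p^\infty})$.
By \cite[Proposition 4.3]{CG}, the Kummer image over $K_\infty\otimes\Q_p$ is the image of $H^1(K_\infty\otimes\Q_p,C)$.
Dually, $\VV_f$ is the kernel of $\VV\to H^1(\Q_p,T^-\otimes\RR)$.
This map has torsion cokernel.
Its target has rank $h$ and torsion submodule $H^0(K_\infty\otimes\Q_p,T^-)$.

For potentially good reduction this torsion submodule is zero.
This follows from \cite{Ima} if $h=2$, and from the fact that the unit root of Frobenius is not a root of unity if $h=1$.
Otherwise it is nonzero only if $E$ is a Tate curve over the completions of $K_0$ above $p$.
At each place it is then generated by a multiple of the logarithm of the cyclotomic character.
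The obstruction to lifting such a class to $\VV$ is its cup product with the Tate period $q_E$, a nonzero multiple of $\log_pq_E$.
This is nonzero by \cite{BDGP}.
So the image of $\VV$ is always torsion-free.
\end{proof}

Put $\T(n)=\T\otimes\Z_p[G(n)]$, with $g\in G_\Q$ acting on the second factor through $g^{-1}$.
For $\ell\mid n$, let $\pi_\ell$ be the map setting $\sigma_\ell=1$, and put
\[
\Pi_\ell=1-a_\ell\ell^{-1}\Fr_\ell^{-1}+\ell^{-1}\Fr_\ell^{-2}\in\RR[G(n/\ell)].
\]
As $p$ splits completely in each $\Q(\ell)$, we have $H^1(\Q_p,\T(n))=\VV\otimes\Z_p[G(n)]$.

\begin{thm}[Kato, Rohrlich]\label{thm:kato}
(1) There are a nonzero constant $c_0\in\Z_p$ and, for all $N$ and $n$, classes $z_n\in H^1(\Q_{\Sigma,n}/\Q,\T(n))$ such that
\[
\pi_\ell z_n=\Pi_\ell z_{n/\ell},\qquad(\ex\otimes1)(z_n)(\psi)=c_0\Theta_n(\psi).
\]
For good reduction at $p$ we may take $c_0=1$.

(2) The module $H_\emptyset\otimes Q$ is free of rank one, and the dual fine Selmer group $X^0=X^{\VV}(K_\infty)$ is torsion.

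(3) We have $\theta_\emptyset(\psi)\ne0$ for all but finitely many $\psi$.
\end{thm}

Part (1) is the Euler system of \cite{Kat}, in the normalization of \cite[Theorem 6.1]{Kata} and, for arbitrary reduction, \cite[Theorem 9.2]{BB}.
The hypotheses for integrality there follow from Assumption \ref{ass}.
Parts (2) and (3) are \cite[Theorems 12.4 and 13.5]{Kat} for the twists by characters of $\Gal(K/\Q)$.

We rescale $\ex$ by $c_0^{-1}$, which does not change $\DD$, and put $z=z_1$.
Then $z$ is a basis of $H_\emptyset\otimes Q$.
So the ideal $\{f(z)\mid f\in\Phi\}$ lies in no minimal prime, and we fix $f_0\in\Phi$ with $f_0(z)\in Q^\times$.

\subsection{Kolyvagin Relations}

The next proposition is a form of \cite[Theorem 3.2.4]{MR04}.
We give a proof because our coefficients are equivariant and $\nu$ need not be a unit.

\begin{prop}\label{prop:koly}
There are $\kappa_J\in H_J$, for finite $J\subset\PP$, with $\kappa_\emptyset=z$, $\ex(\kappa_J)=\theta_J$, and
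\begin{equation}\label{eq:koly}
\phi_j(\kappa_J)=0,\qquad v_j(\kappa_J)=-\nu\,\phi_j(\kappa_{J\setminus\{j\}})\qquad(j\in J).
\end{equation}
\end{prop}

\begin{proof}
Fix $N$ and $n$.
Put $s_\ell=\sigma_\ell^{-1}-1$ and $s_d=\prod_{\ell\mid d}s_\ell$ for $d\mid n$.
A bar denotes reduction of coefficients to
\[
\mathcal A_d=(\RR/\fb_N)[s_\ell:\ell\mid d]/(s_\ell^2:\ell\mid d),
\]
a quotient of $\RR[G(d)]$.
Since $a_\ell\equiv2$ and $\ell\equiv1$ modulo $p^N$, we have $\Pi_\ell\equiv(1-\Fr_\ell^{-1})^2\bmod p^N$.
As $\Fr_\ell$ is trivial on $K_N$, the element $\overline\Pi_\ell$ has no terms of degree less than $2$ in the variables.

\textbf{Step 1.}
We claim that $\bar z_d=s_d\kappa_d$ for a cocycle $\kappa_d$ with values in $T_N$.
By induction, $\pi_\ell\bar z_d=\overline\Pi_\ell s_{d/\ell}\kappa_{d/\ell}=0$ for each $\ell\mid d$, and the claim follows.
Here the norm relations hold as identities of cocycles, because the cocycles are normalized.

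\textbf{Step 2.}
Fix $\ell\mid n$, and write $t=t_\ell$ and $\Fr=\Fr_\ell$.
For $\ell\mid d\mid n$ we have $\pi_\ell z_d(t)=\Pi_\ell z_{d/\ell}(t)=0$.
So $z_d(t)=s_\ell m_d$ for some $m_d\in\T(d)$.
It is unique modulo the norm element $\mathrm{Nm}_\ell$ of $G(\ell)$.
As $p$ is odd, $\mathrm{Nm}_\ell$ vanishes in $\mathcal A_d$.
Hence $\pi_q\bar m_d=\overline\Pi_q\bar m_{d/q}$ for each prime $q\mid d/\ell$.
By induction and a count of degrees, the right side vanishes and $\bar m_d$ is divisible by $s_{d/\ell}$.

The element $t-1$ acts on $\T(n)$ as $s_\ell$.
So $z_n$ minus the coboundary of $m_n$ vanishes on the inertia group at $\ell$.
Its value at $\Fr$ is then fixed by inertia, which means
\begin{equation}\label{eq:frob}
z_n(\Fr)\equiv(\Fr-1)m_n\bmod\mathrm{Nm}_\ell.
\end{equation}
Applying $\pi_\ell$ gives $\Pi_\ell z_{n/\ell}(\Fr)\equiv(\Fr-1)\pi_\ell m_n\bmod p^N$.
On $\T(n/\ell)/p^N$ the determinant of $\Fr-1$ is $\Pi_\ell$.
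This is a non-zero-divisor modulo $p^N$, since $\Fr$ has infinite order on $K_\infty$.
Therefore
\[
\pi_\ell m_n\equiv\adj(\Fr-1)\,z_{n/\ell}(\Fr)\bmod p^N.
\]
We conclude that $\bar m_n=s_{n/\ell}\,x+s_nx'$ with $x'\in T_N$ and
\[
x=\adj(\tau-1)\kappa_{n/\ell}(\Fr)=-\nu\,\lambda(\kappa_{n/\ell}(\Fr))\,b_1.
\]
Now $\bar z_n(t)=s_\ell\bar m_n$ gives $\kappa_n(t)=x$.
On multiples of $s_{n/\ell}$ the element $\Fr$ acts as $\tau$, because it is trivial on $\Q(\ell)$.
So \eqref{eq:frob} gives $\kappa_n(\Fr)=(\tau-1)x'$, which is killed by $\lambda$.
Thus the limit $\kappa_J$ of the $\kappa_{n_N}$ satisfies \eqref{eq:koly}.

\textbf{Step 3.}
Let $y_n\in\VV$ be the image under \eqref{eq:der} of the localization of $z_n$ in $\VV\otimes\Z_p[G(n)]$.
Then $\ex(y_n)=\theta_n$.
Modulo $p^N$, the map \eqref{eq:der} extracts the coefficient of $s_n$.
So $y_n$ and $\kappa_n$ have the same image in $H^1(\Q_p,T_N)$.
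Hence $y_{n_N}$ converges along $\UU$ to the localization of $\kappa_J$.
Each map $y\mapsto\ex(y)(\psi)$ is continuous, so $\theta_J$ exists and equals $\ex(\kappa_J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:an}]
The first assertion has just been proved, and the case $h=1$ follows from Theorem \ref{thm:kato}(3).
For any $\fa\in\PP$, formulas \eqref{eq:rec} and \eqref{eq:koly} give
\begin{equation}\label{eq:hyp}
\langle z,z\rangle_p=\langle\kappa_{\{\fa\}},\kappa_{\{\fa\}}\rangle_p=0,\qquad
\langle z,\kappa_{\{\fa\}}\rangle_p=\nu u_\fa\,\phi_\fa(z)\phi_\fa(z)^\iota.
\end{equation}
Lemma \ref{lem:cheb}(1), applied to $f_0$, gives $\fa$ with $\phi_\fa(z)\in Q^\times$.
Then $z,\kappa_{\{\fa\}}$ localize to a basis of $\VV_Q$, which is $\DD_Q$ when $h=2$.
\end{proof}

\subsection{A Determinant Formula}\label{subsec:det}

Let $v_p\colon\VV_Q\to Q$ be a linear form with isotropic kernel and $v_p(z)=1$.
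Put $X^\circ=X^\CC(K_\infty)$, where $\CC$ is the kernel of $v_p$ on $\VV$.
Poitou-Tate duality gives an exact sequence $H_\emptyset\to\VV/\CC\to X^\circ\to X^0\to0$, so $X^\circ$ is torsion.
By Proposition \ref{prop:PT}, for each $j\in\PP$ there is a unique $\xi_j\in H_{\{j\}}\otimes Q$ with $v_j(\xi_j)=1$ and $v_p(\xi_j)=0$.
The class $z$ and the $\xi_j$ with $j\in I$ form a basis of $H_I\otimes Q$.
Put $A_{ij}=\phi_i(\xi_j)$.
Then \eqref{eq:rec} gives
\begin{equation}\label{eq:herm}
u_iA_{ij}=-u_jA_{ji}^\iota.
\end{equation}

The determinant below is the one in Howard's construction of Kolyvagin systems \cite[Appendix B]{MR04}.

\begin{prop}\label{prop:det}
For each finite $J\subset\PP$, expanding along the first row, we have
\[
\kappa_J=\nu^{|J|}\det\begin{pmatrix}z&(\xi_j)_{j\in J}\\(\phi_i(z))_{i\in J}&A_J\end{pmatrix}.
\]
In particular $v_p(\kappa_J)=\nu^{|J|}\det A_J$.
\end{prop}

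\begin{proof}
The right side satisfies \eqref{eq:koly}.
Indeed, applying $\phi_j$ produces two equal rows.
After applying $v_j$, exchanging the first row with row $j$ gives the second relation.
So the difference $\kappa'_J$ of the two sides satisfies \eqref{eq:koly}, and $\kappa'_\emptyset=0$.

Work in one field factor of $Q$, and suppose that $\kappa'_J=0$ whenever $|J|<r$, where $r\ge1$.
For $|J|=r$, the relations give $\kappa'_J=a_Jz$ with $a_J\phi_j(z)=0$ for all $j\in J$.
Suppose $a_J\ne0$ for some such $J$, and fix $j\in J$.
Then $\phi_j(z)=0$.
Apply Lemma \ref{lem:cheb}(1) to $f_0+kv_j$ for a suitable $k\in\Z$.
We get $\fq\notin J$ such that $\phi_\fq(z)$ and $A_{\fq j}$ are units of $Q$.
The first condition forces $\kappa'_{J'}=0$ for every $J'\ni\fq$ of size $r$.
Hence
\[
\kappa'_{J\cup\{\fq\}}=-\nu a_J\phi_\fq(z)\xi_\fq+a'z
\]
for some $a'$.
Applying $\phi_j$ gives $a_J\phi_\fq(z)A_{j\fq}=0$.
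This is a contradiction, since $A_{j\fq}$ is a unit of $Q$ by \eqref{eq:herm}.
\end{proof}

\begin{lem}\label{lem:pair}
For a finitely supported $a\in\RR^\PP$, the following are equivalent:
\[
\sum_j a_jx_j=0\text{ in }X^\circ;\qquad\sum_j a_j\xi_j\in H;\qquad(Aa)_i\in\RR\text{ for all }i\in\PP.
\]
Consequently $[x_i,x_j]=u_iA_{ij}$ defines a nondegenerate skew-Hermitian pairing $X^\circ\times X^\circ\to Q/\RR$, linear in the second variable.
\end{lem}

\begin{proof}
The first equivalence is Proposition \ref{prop:PT}.
By Lemma \ref{lem:cheb}(1), the third condition says that $\sum a_j\xi_j$ has values in $\T$.
So the second equivalence is Lemma \ref{lem:sat}.
The last assertion follows from \eqref{eq:herm}, because the $x_j$ generate $X^\circ$.
\end{proof}

\section{Recovering the Matrix}\label{sec:matrix}

In this section and the next, $v_p$ is the coefficient of $\theta_\emptyset$ in $\ex(-)$, for the basis of Theorem \ref{thm:an}.
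Its kernel is isotropic: it is $\VV_f\otimes Q$ if $h=1$, and \eqref{eq:hyp} applies if $h=2$.

When $h=2$, let $\phi_p$ be the coefficient of $\theta_{\{\fa\}}$, and put $\xi_p=z$ and $u_p=\langle z,\kappa_{\{\fa\}}\rangle_p$.
By \eqref{eq:hyp} and the perfectness of the pairing, $u_p\in Q^\times$ and $u_p^\iota=u_p$.
Moreover $\langle\ ,\ \rangle_p$ has the shape \eqref{eq:tame}.
So the definition $A_{ij}=\phi_i(\xi_j)$ and the relation \eqref{eq:herm} extend to the index $p$.

Applying $\ex$ to Proposition \ref{prop:det} and comparing with \eqref{eq:d}, we obtain
\begin{equation}\label{eq:minor}
d_J=\det A_J,\qquad e_{ij}=A_{ij}A_{ji}=-u_ju_i^{-1}A_{ji}A_{ji}^\iota.
\end{equation}
Here $J$, $i$ and $j$ may involve $p$ when $h=2$.

\begin{lem}\label{lem:neutral}
An ultraprime $\fo$ is neutral if and only if $x_\fo=0$ in $X^\circ$.
Base points exist.
\end{lem}

\begin{proof}
If $x_\fo=0$, then $\fo$ is neutral by Lemma \ref{lem:pair} and \eqref{eq:minor}.
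Conversely, let $\fo$ be neutral, $f\in\Phi$, and $y=f(\xi_\fo)$.
Lemma \ref{lem:cheb}(1), applied to $f+rv_\fo$, shows that $(y+r)(y+r)^\iota\in\RR$ for all $r\in\RR$.
Taking $r=0,1,\gamma$, we find that
\[
yy^\iota,\qquad y+y^\iota,\qquad(\gamma-\gamma^{-1})y
\]
lie in $\RR$.
The first two show that $y$ is integral over $\RR$, so $y$ lies in the normal ring $\RR[1/p]$.
Since $\gamma-\gamma^{-1}$ is a non-zero-divisor modulo $p$, the third gives $y\in\RR$.
Hence $x_\fo=0$ by Lemma \ref{lem:pair}.

Fix a finite set $I_1$ such that the $x_j$ with $j\in I_1$ generate $X^\circ$.
Take a non-zero-divisor $a$ that kills $X^\circ$, and apply Lemma \ref{lem:cheb}(1) to $I_1$ and $af_0$.
The resulting $\fo$ has $[x_\fo,x_j]=0$ for $j\in I_1$, so $x_\fo=0$.
Also $\phi_\fo(z)\in Q^\times$, which gives $e_{\fo p}\in Q^\times$ when $h=2$.
\end{proof}

Fix a base point $\fo$.
For $i\in\II_0\setminus\{\fo\}$, the elements $A_{\fo i}$ and $A_{i\fo}$ lie in $\RR$ and have unit product, so both are units.
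Let $B$ and $B'$ be the diagonal conjugates of $A_\II$ and of its transpose whose $(\fo,i)$-entries are $1$ for $i\ne\fo$.
The conjugating matrices may be taken with entries in $\RR^\times$ on $\II_0$.
So $B$ and $B'$ are normalized, by Lemmas \ref{lem:pair} and \ref{lem:neutral}.
Theorem \ref{thm:main}(1) now follows from \eqref{eq:minor}.

For distinct $i,j\in\II\setminus\{\fo\}$, put
\[
Y_{ij}=B_{ij}/e_{\fo i}=A_{ij}/(A_{i\fo}A_{\fo j}).
\]
By \eqref{eq:herm} we have $Y_{ji}=-Y_{ij}^\iota$.
The same construction applied to $B'$ gives the transpose of $Y$.

\begin{lem}\label{lem:generic}
Let $I\subset\II\setminus\{\fo\}$ be finite, and let $(k_j)_{j\in I}$ be integers.
There is a neutral $\fq\in\II_0\setminus(I\cup\{\fo\})$ with $Y_{\fq j}=k_j=-Y_{j\fq}$ for all $j\in I$.
\end{lem}

\begin{proof}
Put $k_p=0$ if $p\notin I$.
Consider $f=k_p\phi_\fo+\sum r_jv_j$, the sum running over $j\in(I\setminus\{p\})\cup\{\fo\}$.
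Since $\fo$ is neutral, $\phi_\fo(\xi_j)\in\RR$ for all $j\in\PP$.
So we can choose $r_j\in\RR$ with $f(\xi_\fo)=1$ and $f(\xi_j)=k_jA_{\fo j}$ for $j\in I\setminus\{p\}$.
The last equation also holds for $j=p$, if $p\in I$.
Apply Lemma \ref{lem:cheb}(1) to $f$ and $(I\setminus\{p\})\cup\{\fo\}\cup I_1$.
The resulting $\fq$ lies in $\II_0$ and has $Y_{\fq j}=k_j$.
It is neutral because $f(\xi_j)\in\RR$ for $j\in I_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $\widehat B$ be normalized, with the given minors of order at most $4$.
Its diagonal and its entries $\widehat B_{i\fo}=e_{\fo i}$ are prescribed.
Divide row $i\ne\fo$ by $e_{\fo i}$ to obtain a matrix $\widehat Y$.
Its off-diagonal entries in row and column $\fo$ equal $1$.
Write $Y^\pm_{ij}=(Y_{ij}\pm Y_{ji})/2$, and similarly for $\widehat Y$.

By induction on $|J|$, the principal minors on subsets of $J$ determine the sum of the products $\prod_{j\in J}\widehat Y_{j,\sigma(j)}$ over the cyclic permutations $\sigma$ of $J$.
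For $J=\{\fo,i,j\}$ and $J=\{i,j\}$, this gives
\[
\widehat Y^+_{ij}=Y^+_{ij},\qquad(\widehat Y^-_{ij})^2=(Y^-_{ij})^2.
\]
Next use $J=\{\fo,i,j,k\}$ and the identity $Y_{ij}Y_{jk}+Y_{kj}Y_{ji}=2(Y_{ij}^+Y_{jk}^++Y_{ij}^-Y_{jk}^-)$.
We see that
\begin{equation}\label{eq:tri}
Y^-_{ij}Y^-_{jk}+Y^-_{jk}Y^-_{ki}+Y^-_{ki}Y^-_{ij}
\end{equation}
is unchanged when $Y$ is replaced by $\widehat Y$.

Two applications of Lemma \ref{lem:generic} give neutral $i_0,j_0$ with $Y^-_{i_0j_0}=1$.
Put $\epsilon=\widehat Y^-_{i_0j_0}$.
Then $\epsilon^2=1$, and $\epsilon\in\RR$ because $\widehat B$ is normalized.
It suffices to prove $\widehat Y^-=\epsilon Y^-$, for then we can take $\mathbf e=(1+\epsilon)/2$.

Work in one field factor of $Q$.
Let $I\subset\II\setminus\{\fo\}$ be any finite set containing $i_0,j_0$.
Choose distinct nonzero integers $k_i$ for $i\in I$ such that $k_i+Y^-_{ij}\ne0$ for all $j\in I\setminus\{i\}$.
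Take $\fq$ as in Lemma \ref{lem:generic}.
For distinct $i,j\in I$, put
\[
(a,b,c)=(Y^-_{\fq i},Y^-_{ij},Y^-_{j\fq})=(k_i,Y^-_{ij},-k_j).
\]
Then $a$, $c$, $a+b$, $b+c$ and $a+c$ are nonzero.
After an overall change of sign, the corresponding triple for $\widehat Y$ is $(a,b',c')$ with $b'=\pm b$ and $c'=\pm c$.
If $c'=-c$, then \eqref{eq:tri} gives $c(a+b)=0$ or $a(b+c)=0$, which is impossible.
So $c'=c$, and \eqref{eq:tri} gives $(b'-b)(a+c)=0$, that is, $b'=b$.
Thus one sign works for every such triple, and hence on all of $I$.
This sign is $\epsilon$, since $i_0,j_0\in I$.
\end{proof}

\section{Presentations of Selmer Modules}\label{sec:sel}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
The definition of $M_F$ makes sense for any matrix indexed by $\II$.
Its isomorphism class is unchanged by diagonal conjugation with entries in $\RR^\times$ on $\II_0$ and in $Q^\times$ at $p$.
So we may replace $B$ and $B'$ by $A_\II$ and its transpose.
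Let $H^f_I(F)$ be the submodule of $H_I(F)$ defined by the Kummer condition at $p$, that is, by the vanishing of the dual exponentials.

\textbf{Step 1.} \emph{Generators.}
Apply Lemma \ref{lem:cheb}(2) with $c=\xi_\fo$, which lies in $H$.
The ultraprimes so obtained belong to $\II_0$ by \eqref{eq:minor}.
By Proposition \ref{prop:PT}, $X(F)$ is therefore generated by the $x_i$ with $i\in\II_0$.
Its relations are the vectors $(v_i(c))_i$ with $c\in H_I^f(F)$, where $I$ runs over the sufficiently large finite subsets of $\II_0$.

\textbf{Step 2.} \emph{The meaning of (i) and (ii).}
The map $a\mapsto c=\sum_{j\in\II}a_j\xi_j$ satisfies $v_i(c)=a_i$ and $\phi_i(c)=(Aa)_i$.
It identifies the vectors satisfying (ii) with the elements $c\in H_I\otimes Q$, for finite $I\subset\II_0$, such that $\ex(c)\in\NN_F$.
This is also true for $h=1$, since the $\xi_j$ then span the kernel of $\ex$.

We claim that (i) holds if and only if $c$ has values in $T\otimes\widetilde R_F$.
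One direction is clear.
For the other, let $f\in\Phi$.
The functional $f+(1-f(\xi_\fo))v_\fo$ lies in $\Phi$ and sends $\xi_\fo$ to $1$.
By Lemma \ref{lem:cheb}(1), on $H_{I\cup\{\fo\}}$ it is a unit multiple of some $\phi_\fq$ with $\fq\in\II_0$.
So (i) implies $f(c)\in\widetilde R_F$, proving the claim.

For $F=K_\infty$, Lemma \ref{lem:sat} and the torsion-freeness of $\DD$ now show that (i) and (ii) describe exactly the elements of the modules $H_I^f(K_\infty)$.
Hence $M_{K_\infty}(B)\simeq X(K_\infty)$.

\textbf{Step 3.} \emph{Descent to a number field $F$.}
Take $I\subset\II_0$ so large that the $x_i$ with $i\in I$ generate $X(F)$.
By Lemma \ref{lem:sat} and clearing denominators, $H_I\otimes O_F$ consists of the elements of $H_I\otimes Q$ with values in $T\otimes O_F$.
Put
\[
P=\{c\in H_I\otimes O_F\mid\ex(c)\in\NN_F\}.
\]
As $\DD_Q/\NN_F$ has rank one, $P$ is projective of rank at least $|I|$ on each factor of $O_F$.
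For $c\in P$, the element $\ex(c)$ lies in $O_Fy$ if $h=2$, and is zero if $h=1$.
So it vanishes at the characters of $\Gal(F/\Q)$.
Let $\varpi$ be a non-zero-divisor generating the kernel of $O_F\to R_F[1/p]$.
Reduction of coefficients then gives a map
\begin{equation}\label{eq:spec}
P/\varpi P\longrightarrow H_I^f(F)\otimes\Q_p.
\end{equation}
It is injective: if $c$ reduces to zero, then $c/\varpi$ has values in $T\otimes O_F$, so it lies in $P$.
The source has dimension at least $|I|\,[F:\Q]$ over $\Q_p$.
The compact Selmer group $H_\emptyset^f(F)$ and the module $X(F)$ have the same $\Z_p$-rank.
So the target has dimension exactly $|I|\,[F:\Q]$, by Proposition \ref{prop:PT}.
Thus \eqref{eq:spec} is bijective.

By Lemma \ref{lem:sat}, an element of $P$ reduces into $H_I^f(F)$ if and only if it has values in $T\otimes\widetilde R_F$.
Together with Steps 1 and 2, this proves $M_F(B)\simeq X(F)$ for every permitted choice of $\NN_F$.

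\textbf{Step 4.} \emph{The transpose.}
Put $U=\mathrm{diag}(u_i)$.
By \eqref{eq:herm}, $A^{T}=-UA^\iota U^{-1}$.
So the substitution $a'=(U^{-1}a)^\iota$ gives $Aa'=-(U^{-1}A^Ta)^\iota$.
It identifies $M_F(B')$ with the $\iota$-twist of the module $M_F(B)$ formed with a new space $\NN'_F$.
Here $\NN'_F$ is the image of $\NN_F$ under
\[
\alpha\theta_\emptyset+\beta\theta_{\{\fa\}}\longmapsto\alpha^\iota\theta_\emptyset-\beta^\iota\theta_{\{\fa\}}.
\]
If $\NN_F=0$, there is nothing more to prove.
Otherwise \eqref{eq:hyp} shows that $\NN_F'$ is the orthogonal complement of $\NN_F=Qy$.
The specialization map $\VV\otimes R_F[1/p]\to H^1(\Q_p,\T_F)\otimes\Q_p$ is injective.
So $y$ specializes to a generator of the Kummer subspace, which is free of rank one and is its own orthogonal complement.
Hence a generator of $\NN_F'\cap(\DD\otimes O_F)$ specializes into the Kummer subspace too.
Thus $\NN_F'$ is a permitted choice, and $M_F(B')\simeq X(F)^\iota$ by Step 3.
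\end{proof}

\begin{rem}
Suppose $h=2$ and $F=K_\infty$.
Steps 1 and 2 apply to any $Q$-submodule $\NN$ of $\DD_Q$ in place of $\NN_F$, and they present $X^\CC(K_\infty)$ for $\CC=\VV\cap\NN$.
Taking $\NN=\DD_Q$, we see that the same matrix $B$ presents the dual fine Selmer group.
It also presents the Selmer modules cut out by the kernels of the Coleman maps of \cite[\S4]{Kata}, including $\Col^\sharp$ and $\Col^\flat$, with no cotorsion hypothesis.
\end{rem}

\section{Application to the Equivariant Main Conjecture}\label{sec:div}

We first return to an arbitrary form $v_p$ as in Subsection \ref{subsec:det}.

\begin{lem}\label{lem:fitt}
Let $\fp$ be a prime of $\RR$ of height one.
Suppose that the localizations of $X^\circ$ at $\fp$ and $\fp^\iota$ have projective dimension at most one.
Then there is a finite $J\subset\PP$ such that $(\det A_J)^{-1}$ generates $\Fitt_\RR(X^\circ)$ at both primes.
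\end{lem}

\begin{proof}
Let $x=\sum a_ix_i\in X^\circ$.
Apply Lemma \ref{lem:cheb}(1) to $f=\sum a_i^\iota u_i\phi_i$ and to any finite $I$ indexing generators of $X^\circ$.
We get $\fq\notin I$ such that $[x_\fq,-]$ is a unit multiple of $[x,-]$.
So $x_\fq$ is a unit multiple of $x$.
By the Chinese remainder theorem, we can therefore choose $J$ such that $(x_j)_{j\in J}$ generates both localizations, and is a minimal system for one of them, say at $\fp$.

Let $O$ be either of the two local rings.
By Lemma \ref{lem:pair}, the module of relations among the $x_j$ over $O$ is
\[
P=\{a\in O^J\mid A_Ja\in O^J\}.
\]
It is free of rank $|J|$.
Take $O=\RR_\fp$.
The cokernel of the injection $P\to O^J\oplus O^J$, $a\mapsto(a,A_Ja)$, is torsion-free and has finite projective dimension.
It is free by the Auslander-Buchsbaum formula, so the injection splits.
Its first component vanishes modulo $\fp$, by minimality.
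Hence $A_J\colon P\to O^J$ is bijective, and $A_J^{-1}$ has entries in $\RR_\fp$.
By \eqref{eq:herm} the same holds at $\fp^\iota$.
Thus $P=A_J^{-1}O^J$ at both primes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
Enlarging $S$ multiplies both sides by the same non-zero-divisor \cite[proof of Proposition 7.4]{Kata}.
So we may assume $S=\Sigma\setminus\{p\}$.
Take $\nu=c_0=1$.
Write $\LL=\LL_S^\bullet(E/K_\infty)$.
Let $X_S^\bullet$ and $X^\bullet$ be the duals of the $S$-imprimitive and the primitive $\bullet$-Selmer groups.
We use the following results of \cite{Kata}.
\begin{itemize}
\item The module $X_S^\bullet$ is torsion, of projective dimension at most one (Theorem 1.1).
\item The Coleman map $\Col^\bullet\colon\VV\to\RR$ sends $z$ to the non-zero-divisor $\LL^\iota$ (Theorem 1.3 and Proposition 6.10).
\item This map factors through the dual $\VV^\bullet$ of the local condition at $p$.
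For $\bullet\ne+$ it maps $\VV^\bullet$ isomorphically onto $W^\bullet$.
For $\bullet=+$, the kernel and cokernel of $\VV^+\to\RR$ are those of $\varphi+\varphi^{-1}$ on $\Z_p[\Gal(K/\Q)]$, where $\varphi$ is the Frobenius at $p$ (Theorem 1.2 and its proof).
\item There are exact sequences (Proposition 5.6)
\begin{gather}
0\to H_\emptyset\to\VV^\bullet\to X^\bullet\to X^0\to0,\label{eq:four}\\
0\to\bigoplus_{l\in S}H^1(\Q_l,\T)\to X_S^\bullet\to X^\bullet\to0.\label{eq:imp}
\end{gather}
The first term of \eqref{eq:imp} is finitely generated over $\Z_p$ (Lemma 7.3).
\end{itemize}

If $\Col^\bullet(y)=0$, then the formulas of \cite[\S\S4 and 6]{Kata} give $\ex(y)(\psi)=0$ whenever the $p$-part of the conductor of $\psi$ is $p^{m+1}$ with $m\ge1$, subject to $(-1)^m=\pm1$ when $\bullet=\pm$.
So $y$ specializes into the Kummer subspace at these $\psi$.
This set of characters is stable under inversion and infinite on each component of $\RR[1/p]$.
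Hence the kernel of $\Col^\bullet$ is isotropic, and we may take $v_p=\Col^\bullet/\LL^\iota$.

Let $Z$ be the kernel of $\VV^\bullet\to\RR$.
As $H_\emptyset$ is torsion-free, $Z$ injects into $X^\bullet$, and the quotient is $X^\circ$.
By \eqref{eq:herm} we have $(\det A_J)^\iota=\pm\det A_J$.
So Proposition \ref{prop:det} gives
\begin{equation}\label{eq:int}
\LL\det A_J=\pm\Col^\bullet(\kappa_J)^\iota\in\RR\qquad\text{for all }J.
\end{equation}
The ideal $W^\bullet\Fitt_\RR(X_S^\bullet)$ is generated by a non-zero-divisor, and $\RR$ is Cohen-Macaulay.
It is therefore enough to prove the inclusion at each prime $\fp$ of height one.

Suppose $p\in\fp$.
At $\fp$ and $\fp^\iota$, the ideal $W^\bullet$ is trivial and $X_S^\bullet=X^\circ$.
So Lemma \ref{lem:fitt} and \eqref{eq:int} give the inclusion.

Suppose $p\notin\fp$, so that $\RR_\fp$ is a discrete valuation ring.
Let $\mathcal E\in\RR[1/p]$ interpolate the product over $l\in S$ of the Euler polynomials at $s=1$ of the newforms attached to the twists $E\otimes\psi$.
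By the interpolation formula, on each component $z/\mathcal E^\iota$ is a nonzero constant multiple of Kato's zeta element for the corresponding twisted newform.
These newforms have no complex multiplication and have level prime to $p$.
So \cite[Theorem 12.5(3)]{Kat} says that, at each height one prime not containing $p$, the length of $X^0$ is at most that of $H_\emptyset/(z/\mathcal E^\iota)$.
With \eqref{eq:four} and the description of $\Col^\bullet$, we obtain
\[
(\LL/\mathcal E)^\iota\in W^\bullet\Fitt_\RR(X^\bullet)[1/p].
\]
The ideal on the right is stable under $\iota$.
This is clear for $W^\bullet$ and for the contribution of $Z$, and it follows from Lemma \ref{lem:fitt} for that of $X^\circ$.
So the ideal also contains $\LL/\mathcal E$.
Finally, after inverting $p$, the element $\mathcal E$ generates the characteristic ideal of the first term of \eqref{eq:imp}, by \cite[Proposition 2.4]{GV}.
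Hence $\LL\in W^\bullet\Fitt_\RR(X_S^\bullet)[1/p]$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ang} A.~Angurel, \emph{Ultra Kolyvagin systems and higher Fitting ideals of Iwasawa Selmer groups}, arXiv:2605.26917.

\bibitem{BDGP} K.~Barr\'e-Sirieix, G.~Diaz, F.~Gramain, and G.~Philibert, \emph{Une preuve de la conjecture de Mahler-Manin}, Invent. Math. 124 (1996).

\bibitem{BC} A.~Boussa\"iri and B.~Chergui, \emph{Skew-symmetric matrices and their principal minors}, Linear Algebra Appl. 485 (2015).

\bibitem{BB} D.~Bullach and D.~Burns, \emph{On Euler systems and Nekov\'a\v{r}-Selmer complexes}, arXiv:2509.13894.

\bibitem{BH} D.~Bullach and M.~H.~L.~Honnor, \emph{On the refined `Birch--Swinnerton-Dyer type' conjectures of Mazur and Tate}, arXiv:2511.07203.

\bibitem{BSS} D.~Burns, R.~Sakamoto, and T.~Sano, \emph{On the theory of higher rank Euler, Kolyvagin and Stark systems, II}, arXiv:1805.08448.

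\bibitem{CG} J.~Coates and R.~Greenberg, \emph{Kummer theory for abelian varieties over local fields}, Invent. Math. 124 (1996).

\bibitem{GV} R.~Greenberg and V.~Vatsal, \emph{On the Iwasawa invariants of elliptic curves}, Invent. Math. 142 (2000).

\bibitem{Ima} H.~Imai, \emph{A remark on the rational points of abelian varieties with values in cyclotomic $\Z_p$-extensions}, Proc. Japan Acad. 51 (1975).

\bibitem{Kata} T.~Kataoka, \emph{Equivariant Iwasawa theory for elliptic curves}, Math. Z. 298 (2021); numbering as in arXiv:2008.02422.

\bibitem{Kata2} T.~Kataoka, \emph{Stark systems and equivariant main conjectures}, Osaka J. Math. 59 (2022).

\bibitem{Kat} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004).

\bibitem{Kim} C.-H.~Kim, \emph{The structure of Selmer groups and the Iwasawa main conjecture for elliptic curves}, arXiv:2203.12159.

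\bibitem{Kur14} M.~Kurihara, \emph{Refined Iwasawa theory for $p$-adic representations and the structure of Selmer groups}, M\"unster J. Math. 7 (2014).

\bibitem{Kur14b} M.~Kurihara, \emph{The structure of Selmer groups of elliptic curves and modular symbols}, arXiv:1407.2465.

\bibitem{KS} M.~Kurihara and R.~Sakamoto, \emph{Kolyvagin systems of rank $0$ and Selmer groups for self-dual Galois representations}, arXiv:2612.45776.

\bibitem{Loe} R.~Loewy, \emph{Principal minors and diagonal similarity of matrices}, Linear Algebra Appl. 78 (1986).

\bibitem{MR04} B.~Mazur and K.~Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math. Soc. 168 (2004), no.~799.

\bibitem{MR05} B.~Mazur and K.~Rubin, \emph{Organizing the arithmetic of elliptic curves}, Adv. Math. 198 (2005).

\bibitem{Ser} J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972).

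\bibitem{Swe} N.~Sweeting, \emph{Kolyvagin's conjecture and patched Euler systems in anticyclotomic Iwasawa theory}, arXiv:2012.11771.

\bibitem{Xu} R.~Xu, \emph{Higher-rank Euler system arguments without big-image hypotheses}, arXiv:2612.43967.

\end{thebibliography}

\end{document}
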